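\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\oH}{\omega_{\mathrm H}}
\newcommand{\oT}{\omega_{\mathrm T}}
\newcommand{\oP}{\omega_{\mathrm P}}

\title{The Price of Privacy for Every Additive Property\\ of a Discrete Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately an arbitrary additive property $F(p)=\sum_x f(p_x)$ of a distribution on $k$ symbols can be estimated from $n$ samples under $(\eps,\delta)$-differential privacy. Up to universal constant factors in the error and in $n$, the answer is the sum of three explicit moduli of $f$. We assume no smoothness, and no relation between $k$, $n$, the failure probability and the privacy parameters. A linear statistic with Laplace or truncated Laplace noise is always optimal.

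We also show that, for every additive property, the non-private lower bound combined with the two-point privacy bound is tight within a factor $O(\log k/\log\log k)$ in the sample size. This factor is best possible. As applications we obtain the sample complexity of support coverage, support size, entropy and distance to uniformity at every level of confidence and privacy.
\end{abstract}

\section{Introduction}

How much more data does an analyst need when the data must be kept private? The question is delicate for quantities such as the entropy of a source or the number of species in a population. The best estimators of these quantities extrapolate from the rare symbols of a sample to symbols that were never seen. To do so they put large weights on single observations, and differential privacy~\cite{DMNS} limits the weight that one observation may carry.

Acharya, Kamath, Sun and Zhang~\cite{AKSZ} showed that the conflict is mild for support coverage, support size and entropy. Their algorithms add Laplace noise to a known estimator. Their lower bounds combine the non-private sample complexity with a term obtained by coupling two fixed distributions. The bounds are close but do not match in general, and each property needs its own analysis. One would like to know, for \emph{any} property $\sum_x f(p_x)$, what the private sample complexity is, whether adding noise attains it, and how much the two-point lower bound can miss. We answer these three questions.

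{\bf Theoretical Results.} Theorem~\ref{thm:main} expresses the private minimax error of every bounded additive property through three quantities. Two are moduli of continuity, in Hellinger and in total variation distance. The third is a local polynomial approximation error, discounted by an explicit factor that depends on the confidence and the privacy level. A noisy linear statistic attains this error.

Theorem~\ref{thm:price} compares private and non-private estimation directly. Suppose $n$ samples suffice without privacy, and the two-point bound does not rule out privacy. Then $O(n\log k/\log\log k)$ samples give the same accuracy privately, up to a constant. The logarithmic factor can be necessary. For constant failure probability it disappears once $\eps\ge 1/\sqrt{\min\{k,n\}}$.

Theorem~\ref{thm:examples} gives matching upper and lower bounds for the three problems of~\cite{AKSZ} and for distance to uniformity, including the dependence on $\delta$ and on the failure probability.

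{\bf Techniques.} The upper bound rests on a way to turn variance into sensitivity. Suppose we discard each observation with probability $1/2$ and average an estimator over this choice. The worst-case effect of the $i$th occurrence of a symbol is then at most a constant times the standard deviation of the original estimator, divided by $\sqrt i$. Privacy thus becomes a constraint on the variance. We meet it with local polynomials whose degree depends on the location, and we sum over all lower degrees to avoid the usual loss of a factor $n^{\lambda}$.

For the lower bound we couple samples drawn under two priors with matching moments. For a general $f$, the property may fluctuate under each prior by much more than the gap between the priors. We remove this fluctuation by subtracting a statistic of low sensitivity, which is nearly equal on the two coupled samples.

{\bf Related Work.} Polynomial approximation and moment matching were developed for functional estimation in~\cite{LNS,CL}. They give the non-private rates for entropy~\cite{JVHW,WY16}, support size~\cite{WY19} and $\ell_1$ distance~\cite{JHW}; for support coverage see~\cite{OSW}. We use their device of splitting the sample to locate a probability and then estimating a polynomial without bias. General non-private results include the near-optimality of linear estimators for a broad class of properties~\cite{VV}, the duality theory of~\cite{PW}, and rates for functions whose derivatives behave like a power~\cite{FS}. The Hellinger modulus goes back to~\cite{DL}.

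The closest works on privacy are~\cite{AKSZ}, which builds on the sensitivity bounds of~\cite{ADOS}, and that of Hao and Orlitsky~\cite{HO}. The latter gives private and high-confidence upper bounds for general additive properties by piecewise polynomial approximation. It loses a factor $n^\lambda$ in sensitivity and has no matching lower bound for general properties. Suresh~\cite{Sur} estimates symmetric properties from one private histogram, with a worse dependence on the accuracy. Other privacy models are treated in~\cite{GKKM,Iss}. The coupling method for private lower bounds is taken from~\cite{ASZ}.

\section{Preliminaries}

Logarithms are natural. The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ hide universal constants. For $3\le k\le\infty$, let $\Delta_k$ be the set of distributions on $[k]$, with $[\infty]=\mathbb N$ and $1/\infty=0$. The Hellinger distance is $h(p,q)=\|\sqrt p-\sqrt q\|_2$, and $\dtv\le h$.

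\paragraph{Private Property Estimation.}
Fix $\beta\in(0,1/3]$, $\eps>0$ and $\delta\in[0,1/2)$. An estimator $\hat F$ is \emph{private} if
\[
\Pr(\hat F(X)\in S)\le e^\eps\Pr(\hat F(Y)\in S)+\delta
\]
for all measurable $S$ and all samples $X,Y$ that differ in one position. It is \emph{$\alpha$-accurate} on a class if $\Pr(|\hat F-F(p)|>\alpha)\le\beta$ for every $p$ in the class. Let $R(n)$ be the infimum of the accuracies of private estimators on $\Delta_k$ that use $\lfloor n\rfloor$ independent samples.

The parameters $\beta,\eps,\delta$ enter our results only through
\[
B=\lfloor\log(1/\beta)\rfloor,\qquad
r=\frac1\eps\min\Big\{B,\ \log\Big(1+\frac\eps\delta\Big)\Big\},\qquad s=B+r .
\]
In the setting of~\cite{AKSZ}, $B=1$ and $r=1/\eps$. All our arguments also apply when privacy is not required, with $r=0$. We write $R^0(n)$ for the minimax error in that case.

A \emph{linear statistic} has the form $c+\sum_x g(N_x)$, where $N_x$ is the number of occurrences of $x$ and $g(0)=0$. The \emph{sensitivity} of a statistic is the most it can change when one sample is replaced.

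\begin{lemma}\label{lem:noise}
A statistic of sensitivity $\Delta$ can be made private by adding noise that is at most $3\Delta(1+r)$ in absolute value with probability at least $1-\beta/2$.
\end{lemma}
\begin{proof}
If $r=B/\eps$, use Laplace noise of scale $\Delta/\eps$~\cite{DMNS}, and note that $\log(2/\beta)\le3B$. Otherwise condition this noise to have absolute value at most $\frac\Delta\eps\log(1+\frac{e^\eps-1}{2\delta})$. The result is private~\cite{GDGK}. The cutoff is at most $\Delta(1+r)$ because $e^\eps-1\le\eps e^\eps$.
\end{proof}

The next lemma adapts the coupling argument of~\cite{ASZ} to high confidence.

\begin{lemma}\label{lem:coupling}
Let $(p,X)$ and $(q,Y)$ be jointly distributed, with $p,q$ in a class $\mathcal P$, $X\sim p^{\otimes n}$ given $p$, and $Y\sim q^{\otimes n}$ given $q$. Suppose that with probability at least $0.9^B$, we have $|F(p)-F(q)|>2\alpha$ and $X,Y$ differ in at most $r/100$ positions. Then no private estimator with $n$ samples is $\alpha$-accurate on $\mathcal P$.
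\end{lemma}
\begin{proof}
Fix an outcome in this event. Let $D$ be the Hamming distance and $S=[F(p)-\alpha,F(p)+\alpha]$. By group privacy,
\[
\Pr(\hat F(X)\in S)\le e^{\eps D}\Pr(\hat F(Y)\in S)+\frac\delta\eps(e^{\eps D}-1)
\le e^{B/100}\Pr(\hat F(Y)\in S)+0.01 .
\]
So the two conditional failure probabilities sum to at least $0.99e^{-B/100}\ge0.98^B$. After averaging, they sum to at least $0.882^B>2e^{-B}\ge2\beta$.
\end{proof}

We use two standard facts about counts. If $M$ is Poisson or binomial with mean $\lambda$, the Chernoff and variance bounds give
\begin{equation}\label{eq:sqrt}
\Pr(|\sqrt M-\sqrt\lambda|\ge y)\le2e^{-y^2},\qquad \EE(\sqrt M-\sqrt\lambda)^2\le1 .
\end{equation}
If $g$ has polynomial growth, then $G(u)=\EE g(\Poi(Nu))$ is entire, and Parseval's identity for the Charlier polynomials reads
\begin{equation}\label{eq:charlier}
\EE g(\Poi(Nu))^2=\sum_{j\ge0}\frac{(u/N)^j}{j!}G^{(j)}(u)^2=\EE\big|G(u+Z\sqrt{u/N})\big|^2 .
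\end{equation}
Here $Z$ is a standard complex Gaussian, so $|Z|^2$ is exponential with mean one.

\subsection{Problems of Interest}

\paragraph{Additive Properties.} These are the maps $F(p)=\sum_x f(p_x)$ on $\Delta_k$, where $f:[0,1]\to\RR$ is bounded and normalized by $f(0)=0$. For $k=\infty$ we require $f(u)/u$ to be bounded, so that $F$ is bounded.

\paragraph{Examples.} The \emph{support coverage} $S_m(p)=\sum_x(1-(1-p_x)^m)$, for an integer $m\ge2$, is to be estimated within $\alpha m$ on $\Delta_\infty$. The \emph{support size} $S(p)$ is to be estimated within $\alpha k$ on the class $\Delta_{\ge1/k}$ of distributions whose nonzero probabilities are at least $1/k$. The \emph{entropy} $H(p)=\sum_xp_x\log(1/p_x)$ and the \emph{distance to uniformity} $U(p)=\dtv(p,\mathrm{Unif}[k])$ are to be estimated within $\alpha$ on $\Delta_k$, for finite $k$. In each case $n^*(\cdot,\alpha)$ is the least number of samples with which a private estimator succeeds with probability at least $1-\beta$.

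\section{Statement of Results}

The first two moduli compare pairs $p,q\in\Delta_k$:
\[
\oH(n)=\sup_{h(p,q)^2\le B/n}|F(p)-F(q)|,\qquad
\oT(n)=\sup_{\dtv(p,q)\le r/n}|F(p)-F(q)| .
\]
For the third, put $w(u)=u+1/k$, so that $\sum_xw(p_x)\le2$. For $T\subseteq[0,1]$ let
\[
E_d(f;T)=\inf\{E\ge0:\ |f-P|\le Ew\text{ on $T$ for some polynomial $P$ of degree at most $d$}\}.
\]
Call $([a,b],d)$ \emph{admissible} if $d\ge1$ is an integer, $0\le a<b$, $1/n\le b\le1/2$ and $n(b-a)^2\le db$. Define
\[
\oP(n)=\sup_{([a,b],d)\text{ admissible}}E_d(f;[a,b])\cdot\min\{1,2^d\tau(b)\},
\qquad \tau(b)=\sqrt{B\,w(b)}+\frac{r\,w(b)}{\sqrt{nb}},
\]
where an empty supremum is zero. Finally, let $\omega=\oH+\oT+\oP$.

\begin{theorem}\label{thm:main}
There is a universal constant $C$ such that, for every $3\le k\le\infty$, every additive property, all $\beta,\eps,\delta$ and every $n>0$,
\[
\frac1C\,R(Cn)\ \le\ \omega(n)\ \le\ C\,R(n/C).
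\]
The first inequality is attained by a linear statistic with Laplace or truncated Laplace noise.
\end{theorem}

\begin{theorem}\label{thm:price}
Let $n\ge3$ and $\kappa=\min\{k,n\}$. For every additive property,
\[
R\Big(Cn\,\frac{\log\kappa}{\log\log\kappa}\Big)\ \lesssim\ R^0(n)+\oT(n)\ \lesssim\ R(n),
\]
where $C$ is universal. If $r^2\le B\kappa$, the factor $\log\kappa/\log\log\kappa$ can be omitted. In general it cannot be replaced by a function of smaller order.
\end{theorem}

\begin{theorem}\label{thm:examples}
There is a universal $\alpha_0>0$ such that, for all $0<\alpha\le\alpha_0$ and all $\beta,\eps,\delta$,
\begin{align*}
n^*(S_m,\alpha)&\asymp\frac{m\log(1/\alpha)}{\log(m/s+1/\alpha)}+\frac B{\alpha^2}+\frac r\alpha,\\
n^*(S,\alpha)&\asymp\frac{k\log^2(1/\alpha)}{\log(k/s+1/\alpha)}+\frac s\alpha\qquad(\text{for }\alpha k\ge1),\\
n^*(H,\alpha)&\asymp\frac{k}{\alpha\log(2+k/s)}+\frac{B\log^2k}{\alpha^2}+\frac{r\log(k/\alpha)}\alpha,\\
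n^*(U,\alpha)&\asymp\frac{k}{\alpha^2\log(2+k/(B+\alpha r))}+\frac B{\alpha^2}+\frac r\alpha .
\end{align*}
\end{theorem}

By Theorem~\ref{thm:main}, the private sample complexity is the least $n$ with $\omega(n)\le\alpha$, up to constant factors in $n$ and $\alpha$. The third modulus can be read as follows. About $1/w(b)$ symbols can have probability near $b$. Suppose we perturb a fraction of them while preserving $d$ moments. The first term of $2^d\tau(b)$ is the fraction that sampling noise can hide, and the second is the fraction that privacy can hide.

To compare with~\cite{AKSZ}, take $\beta=1/3$, $\delta=0$ and $\eps\le1$, so that $s\asymp1/\eps$. For constant $\alpha$, the denominators $\log(\eps m)$ and $\log(\eps k)$ in their upper bounds for coverage and support size are necessary. The same denominator governs entropy, although it appears in none of their entropy bounds. It is not universal: for distance to uniformity it becomes $\log(2+\eps k/\alpha)$.

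Our results concern sample size. We have not optimized the constants, we make no claim about running time for an arbitrary $f$, and we do not treat properties that are not additive.

\section{Algorithms and Analysis}

Section~\ref{sec:reg} replaces $f$ by a Lipschitz function. Section~\ref{sec:general} proves the general upper and lower bounds, and Section~\ref{sec:examples} treats the four examples. Subtracting $f(1)u$ from $f(u)$ shifts $F$ by a constant and changes none of the moduli. In Sections~\ref{sec:reg} and~\ref{sec:general} we therefore assume $f(1)=0$. We write $\Gamma=\oH(n)+\oT(n)$ and interpret $n/0$ as $\infty$.

\subsection{Regularizing the Property}\label{sec:reg}

Cut the segment from $p$ to $q$, or the great-circle arc from $\sqrt p$ to $\sqrt q$, into short pieces. This gives
\begin{equation}\label{eq:chain}
|F(p)-F(q)|\lesssim\Gamma\Big(1+\min\Big\{\frac nr\dtv(p,q),\ \sqrt{\frac nB}\,h(p,q)\Big\}\Big).
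\end{equation}

\begin{lemma}\label{lem:reg}
There are functions $\phi$ on $[0,\infty)$ and $\psi$ on $(-\infty,1]$ such that $\phi(0)=0$, $\phi$ is constant on $[1/2,\infty)$, $\psi$ vanishes on $(-\infty,1/2]$, and
\begin{align}
|f-\phi-\psi|&\lesssim\Gamma w\quad\text{on }[0,1],\label{eq:resid}\\
|\phi(u)-\phi(v)|&\lesssim\Gamma\min\Big\{\frac nr|u-v|,\ \sqrt{\frac{n\,w(\max\{u,v\})}B}\,|\sqrt u-\sqrt v|\Big\},\label{eq:phi}\\
|\psi(u)-\psi(v)|&\lesssim\Gamma\min\Big\{\frac nr|u-v|,\ \sqrt{\frac nB}\,|\sqrt{1-u}-\sqrt{1-v}|\Big\}.\label{eq:psi}
\end{align}
\end{lemma}
\begin{proof}
Let $\gamma_0=\min\{n/r,\sqrt{n/B}\}$. Since $F$ vanishes at point masses, \eqref{eq:chain} gives $|F|\lesssim\Gamma(1+\gamma_0)$. Evaluate $F$ at $(u,1-u)$, $(u,u,1-2u)$ and $(2u,1-2u)$ for $u\le1/2$. This gives the same bound for $|f(u)+f(1-u)|$ and $|2f(u)-f(2u)|$. Hence $\|f\|_\infty\le\frac12\|f\|_\infty+O(\Gamma(1+\gamma_0))$, so $\|f\|_\infty\lesssim\Gamma(1+\gamma_0)$. If $\Gamma=0$ we are done. Otherwise rescale so that $\Gamma=1$.

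Put
\[
\gamma(x)=\min\Big\{\frac nr,\sqrt{\frac{n\,w(x)}{Bx(1-x)}}\Big\}\ge\gamma_0,\qquad \rho(u,v)=\Big|\int_u^v\gamma(x)\,dx\Big| .
\]
We claim that, for a universal $C_1$ and all $u,v\in[0,1]$,
\begin{equation}\label{eq:almost}
|f(u)-f(v)|\le C_1\big(w(u)+w(v)+\rho(u,v)\big).
\end{equation}
Let $z=v-u>0$. Since $w$ is increasing, it is enough to treat three ranges.

\emph{Range $[1/4,1/2]$.} Let $J=\lfloor1/(4z)\rfloor\ge1/(8z)$ and $x_i=1/4+iz$. For $0\le i<J$, compare the three-point distributions that begin with $(v,x_i)$ and with $(u,x_{i+1})$. Their third entries agree, and both distances are $O(z)$. By~\eqref{eq:chain},
\[
|f(v)-f(u)-f(x_{i+1})+f(x_i)|\lesssim1+\gamma_0z .
\]
Averaging over $i$ and using the bound on $\|f\|_\infty$ gives $|f(v)-f(u)|\lesssim1+\gamma_0z$.

\emph{Range $[0,1/4]$.} Let $j=\min\{k-2,\lfloor1/(4v)\rfloor\}\ge1/(8w(v))$. Compare $(u,\dots,u,\frac12-ju,\frac12)$, with $j$ copies of $u$, to the corresponding distribution for $v$. Here $\dtv=jz$ and $h^2\le2jz^2/v$. Apply~\eqref{eq:chain}, use the previous range for the entry $\frac12-ju$, and divide by $j$:
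\[
|f(v)-f(u)|\lesssim w(v)+z\min\Big\{\frac nr,\sqrt{\frac{nw(v)}{Bv}}\Big\}\le w(v)+\rho(u,v).
\]
The last step uses that $w(x)/x$ is nonincreasing.

\emph{Range $[1/2,1]$.} For $(u,1-u)$ and $(v,1-v)$ we have $\dtv=z$ and $h^2\le2z^2/(1-u)$. So their values of $F$ differ by $O(1+\rho(u,v))$. The same bound holds for $|f(1-u)-f(1-v)|$ by the first two ranges, because $\gamma(1-x)\le\gamma(x)$ for $x\ge1/2$. This proves~\eqref{eq:almost}.

As in McShane's extension theorem, set $f_1(u)=\inf_v\{f(v)+C_1w(v)+C_1\rho(u,v)\}$. This function is $C_1$-Lipschitz for $\rho$, and $|f_1-f|\le C_1w$ by~\eqref{eq:almost}. Take $\phi(u)=f_1(\min\{u,1/2\})-f_1(0)$ and $\psi(u)=f_1(\max\{u,1/2\})-f_1(1/2)$. Integrating $\gamma$ gives~\eqref{eq:phi} and~\eqref{eq:psi}.
\end{proof}

\subsection{Estimating an Additive Property}\label{sec:general}

\subsubsection{Upper Bound for Additive Properties}

Let $\oP^0$ denote $\oP$ with $r$ replaced by $0$. The two cases below serve Theorems~\ref{thm:main} and~\ref{thm:price} respectively.

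\begin{proposition}\label{prop:upper}
Let $A_0$ be a large universal constant and $\kappa=\min\{k,n\}$. Suppose that $n\ge A_0s$, that $\Gamma\le1$, and that one of the following holds:
\begin{enumerate}
\item[(a)] $\oP(n)\le1$ and $A=A_0$;
\item[(b)] $\oP^0(n)\le1$ and $A=A_0\log\kappa/\log\log\kappa$.
\end{enumerate}
Then some linear statistic of $\lceil4An\rceil$ samples has sensitivity $O(1/(1+r))$ and, for every $p\in\Delta_k$, is within $O(1)$ of $F(p)$ with probability at least $1-\beta/2$.
\end{proposition}

We need a weighted form of Bernstein's bound on the growth of a polynomial.

\begin{lemma}\label{lem:growth}
Let $Q$ be a real polynomial of degree at most $m$ with $|Q(y)|\le1+y^2$ on $[-Y,Y]$. Then $|Q(y)|\le(1+|y|)^2e^{m|y|/Y}$ for all complex $y$.
\end{lemma}
\begin{proof}
On the closed upper half-plane let $\zeta(z)=z+\sqrt{z^2-1}$, with the branch for which $1\le|\zeta(z)|\le e^{|z|}$. Bernstein's inequality gives $|Q(y)|\le(1+Y^2)|\zeta(y/Y)|^m$. So the analytic function $Q(y)\zeta(y/Y)^{-m}(y+i)^{-2}$ tends to zero at infinity and has modulus at most one on the real line. The maximum principle gives the claim in the upper half-plane, and conjugation gives it in the lower one.
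\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Put $N=An$. For $t\ge1/N$ define
\[
\sigma(t)=\min\Big\{\sqrt{\frac{w(t)}B},\frac{\sqrt{Nt}}r\Big\},\qquad
\mu(t)=\min\Big\{\sqrt{\frac{w(t)}{AB}},\frac{\sqrt{Nt}}{Ar}\Big\},\qquad
u_t(y)=\Big(\sqrt t+\frac y{\sqrt N}\Big)^2 .
\]
For a symbol of probability $t$ we aim at bias $O(w(t))$ and standard deviation $O(\sigma(t))$. Let $\sigma_*=\sigma$ in case (a) and $\sigma_*=\sqrt{w/B}$ in case (b), so that $\mu\le\sigma\le\sigma_*$. For real $y$ we have $u_t(y)\le t(1+|y|)^2$ and $|u_t(y)-t|\le\sqrt{t/N}(2|y|+y^2)$. With~\eqref{eq:phi}, this gives
\begin{equation}\label{eq:osc}
w(u_t(y))\lesssim w(t)(1+y^2),\qquad|\phi(u_t(y))-\phi(t)|\lesssim\mu(t)(1+y^2).
\end{equation}

\paragraph{Step 1: local polynomials.}
Call $t$ \emph{active} if $\mu(t)>w(t)$. For inactive $t$, let $P_t$ be the constant $\phi(t)$. For active $t$ we have $t<1/A$, and we set
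\[
D=D(t)=\Big\lceil2\log\frac{\sigma_*(t)}{w(t)}\Big\rceil,\qquad\text{so that}\quad1\le D\le1+\log(A\kappa)\le n .
\]
For $1\le d\le D$ let $Y_d=\sqrt{Ad}/4$ and $I_d=u_t([-Y_d,Y_d])$. The endpoints $a<b$ of $I_d$ satisfy $\sqrt b-\sqrt a\le\frac12\sqrt{d/n}$ and $b\le1/2$. So $(I_d,d)$ is admissible, unless $b<1/n$, in which case we use the larger admissible interval $[0,1/n]$.

In both situations the right endpoint satisfies $t\le b$ and $nb\le dNt$. Hence $\tau(b)\ge w(t)/(\sqrt d\,\sigma_*(t))$, where $\tau$ is taken with $r=0$ in case (b). The hypothesis and~\eqref{eq:resid} now give a polynomial $P_{t,d}$ of degree at most $d$ with
\begin{equation}\label{eq:local}
|P_{t,d}(u)-\phi(u)|\lesssim w(u)\Big(1+\frac{\sqrt d\,\sigma_*(t)}{2^dw(t)}\Big)\lesssim w(u)\,e^{-d/2}\,\frac{\sigma_*(t)}{w(t)}\qquad(u\in I_d).
\end{equation}
Let $P_t=P_{t,D}$. In particular,
\begin{equation}\label{eq:top}
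|P_t-\phi|\lesssim w\quad\text{on }I_D .
\end{equation}

We claim that for all $t\ge1/N$ and all complex $y$,
\begin{equation}\label{eq:complex}
|P_t(u_t(y))-\phi(t)|\lesssim\sigma(t)e^{|y|^2/50}.
\end{equation}
Only active $t$ need a proof. Put $P_{t,0}=\phi(t)$. The polynomial $(P_{t,d}-P_{t,d-1})(u_t(y))$ has degree at most $2d$ in $y$. By~\eqref{eq:osc} and~\eqref{eq:local}, it is $O(e^{-d/2}\sigma_*(t)(1+y^2))$ on $[-Y_d/2,Y_d/2]$. Apply Lemma~\ref{lem:growth}, whose exponent is
\[
16\sqrt{d/A}\,|y|\le|y|^2/100+6400d/A .
\]
For $A\ge25600$ the resulting bounds decay geometrically in $d$. Their sum gives~\eqref{eq:complex} with $\sigma_*$ in place of $\sigma$, which settles case (a).

In case (b) we also need the bound with $\sqrt{Nt}/r$. By~\eqref{eq:osc} and~\eqref{eq:top}, $|P_t(u_t(y))-\phi(t)|\lesssim\mu(t)(1+y^2)$ on $[-Y_D,Y_D]$. Lemma~\ref{lem:growth} bounds the left side of~\eqref{eq:complex} by $O(\mu(t)e^{6400D/A}e^{|y|^2/50})$. The choice of $A$ ensures $A\log A\ge6400(1+\log(A\kappa))$. Therefore $\mu(t)e^{6400D/A}\le A\mu(t)\le\sqrt{Nt}/r$, and the claim follows.

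\paragraph{Step 2: one symbol.}
Let $J,J'$ be independent $\Poi(Nu)$ variables and $t=(J+1)/N$. Define $G(J,J')$ by replacing each monomial $u^i$ of $P_t$ with $J'(J'-1)\cdots(J'-i+1)/N^i$. Then $\EE[G\mid J]=P_t(u)$. We show that
\begin{equation}\label{eq:one}
|\EE G-\phi(u)|\lesssim w(u)\quad(u\ge0),\qquad \EE(G-\phi(u))^2\lesssim\sigma(u)^2\quad(u\ge1/N).
\end{equation}
Put $y=\sqrt{Nu}-\sqrt{J+1}$, so that $u=u_t(y)$. By~\eqref{eq:sqrt}, $\EE e^{y^2/2}\lesssim1$. If $u\ge1/N$, then $t\le u(1+|y|)^2$, and hence
\begin{equation}\label{eq:compare}
w(t)\le w(u)(1+|y|)^2,\qquad\sigma(t)\le\sigma(u)(1+|y|).
\end{equation}

The principal square root of $u+Z\sqrt{u/N}$ is within $|Z|/\sqrt N$ of $\sqrt u$. Thus $u+Z\sqrt{u/N}=u_t(y+z)$ for some $z$ with $|z|\le|Z|$. By~\eqref{eq:charlier} and~\eqref{eq:complex},
\[
\EE[(G-\phi(t))^2\mid J]\lesssim\sigma(t)^2\,\EE_Ze^{(|y|+|Z|)^2/25}\lesssim\sigma(t)^2e^{2y^2/25}.
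\]
Together with~\eqref{eq:osc} and~\eqref{eq:compare}, this proves the second bound in~\eqref{eq:one}.

For the bias, we first check that
\begin{equation}\label{eq:bias}
|P_t(u)-\phi(u)|\lesssim w(t)e^{y^2/4}.
\end{equation}
For inactive $t$ this follows from~\eqref{eq:osc}. For active $t$ with $|y|\le Y_D$ it follows from~\eqref{eq:top}. For active $t$ with $|y|>Y_D$, use~\eqref{eq:osc}, \eqref{eq:complex} and $\sigma(t)\le w(t)e^{D/2}\le w(t)e^{8y^2/A}$. By~\eqref{eq:compare}, the bias bound follows for $u\ge1/N$.

Now let $u<1/N$. For $j\ge1$ we have $\Pr(J=j)\le Nu/j!$. By~\eqref{eq:bias}, these values contribute at most a constant times
\[
Nu\,w(1/N)\sum_{j\ge1}\frac{(j+1)e^{(j+1)/4}}{j!}\lesssim w(u).
\]
If $J=0$, then $t=1/N$ and $|y|\le1$. When this $t$ is active, \eqref{eq:top} applies. When it is inactive we must have $k\le N$, since otherwise $w(t)<2/N<1/(As)$, which makes $t$ active. So $w(t)\le2w(u)$ and~\eqref{eq:bias} applies. This proves~\eqref{eq:one}.

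\paragraph{Step 3: from variance to sensitivity.}
Send each of $i$ items independently to a first pile with probability $1/4$, to a second pile with probability $1/4$, and otherwise discard it. Let $Q_i$ be the law of the pile sizes $(J,J')$, and set $g(i)=\EE_{Q_i}G$. By Poisson splitting, $\EE g(\Poi(4Nu))$ equals the mean $\EE G$ in~\eqref{eq:one}.

Let $i\ge1$ and $V=J+J'$, which is $\Bin(i,1/2)$ under $Q_i$. The likelihood ratio $Q_{i-1}/Q_i$ equals $2(i-V)/i$. It has mean $1$ and variance $1/i$. By Cauchy--Schwarz, for every constant $c$,
\[
|g(i)-g(i-1)|^2\le\frac1i\,\EE_{Q_i}(G-c)^2 .
\]
The density of $Q_i$ with respect to $\Poi(i/4)^{\otimes2}$ is $\Pr(\Poi(i/2)=i-V)/\Pr(\Poi(i)=i)$, which is $O(1)$ by Stirling's formula. For $i<4$ we also have $\Poi(i/4)\le e\,\Poi(1)$ pointwise. So~\eqref{eq:one} applies with $Nu=\max\{i/4,1\}$ and $c=\phi(u)$, giving
\begin{equation}\label{eq:increments}
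|g(i)-g(i-1)|\lesssim\frac{\sigma(i/N)}{\sqrt i}\le\min\Big\{\frac1r,\ \frac1{\sqrt{BN}}+\frac1{\sqrt{Bki}}\Big\}.
\end{equation}
Since $|g(0)|\lesssim w(0)$, we may subtract $g(0)$ from $g$ and keep the bias bound.

\paragraph{Step 4: the estimator.}
With $n'=\lceil4N\rceil$ samples, output
\[
\sum_xg(N_x)+\sum_x\psi(N_x/n').
\]
Its sensitivity is $O(\min\{1,1/r\})$ by~\eqref{eq:increments} and~\eqref{eq:psi}. By~\eqref{eq:resid}, it remains to compare the two sums with $\sum_x\phi(p_x)$ and $\sum_x\psi(p_x)$.

Let $m(j)$ be the mean of the first sum for a sample of size $j$, and let $M\sim\Poi(4N)$. By~\eqref{eq:one}, $\EE m(M)=\sum_x\phi(p_x)+O(1)$. Using~\eqref{eq:increments} and $\EE(1+\Bin(j-1,u))^{-1}\le1/(ju)$, we get
\[
|m(j)-m(j-1)|\lesssim\frac1{\sqrt N}+\sum_x\sqrt{\frac{p_x}{kj}}\le\frac1{\sqrt N}+\frac1{\sqrt j}.
\]
Hence $|\EE m(M)-m(n')|\lesssim\EE|M-n'|/\sqrt N+\EE|\sqrt M-\sqrt{n'}|\lesssim1$.

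For concentration, write $g=g_0+g_+-g_-$, with all three functions zero at zero. Here $g_0$ has increments $O(1/\sqrt{BN})$, and $g_\pm$ are nondecreasing with increments $O(1/\sqrt{Bki})$; they vanish if $k=\infty$. By McDiarmid's inequality, $\sum_xg_0(N_x)$ is sub-Gaussian with variance proxy $O(1/B)$. Each $g_\pm(N_x)$ is an $O(1/\sqrt{Bk})$-Lipschitz function of $\sqrt{N_x}$, so it has variance proxy $O(1/(Bk))$ by~\eqref{eq:sqrt}. Multinomial counts are negatively associated~\cite{JP}, so the moment generating function of $\sum_xg_\pm(N_x)$ is at most the product of those of its terms. Thus these sums also have variance proxy $O(1/B)$. Since $\beta\ge e^{-2B}$, the first sum has error $O(1)$ with probability at least $1-\beta/4$.

In the second sum, at most eight symbols have $p_x\ge1/8$. Apply~\eqref{eq:sqrt} to $n'-N_x$ and use~\eqref{eq:psi}. Their total error is $O(1)$ with probability at least $1-\beta/8$. The other symbols contribute nothing unless one of them has $N_x>n'/2$. This has probability at most $\sum_{p_x<1/8}(4p_x)^{n'/2}\le8\cdot2^{-n'/2}\le\beta/8$.
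\end{proof}

\subsubsection{Lower Bound for Additive Properties}

We begin with the two-point bounds:
\begin{equation}\label{eq:twopoint}
\oH(n)+\oT(n)\lesssim R(n).
\end{equation}
By the subdivision used for~\eqref{eq:chain}, it suffices to treat pairs with $\dtv\le r/(1000n)$ or $h^2\le10^{-3}\min\{1,B/n\}$. In the first case, couple the samples maximally one at a time. By Markov's inequality they differ in at most $r/100$ positions with probability at least $0.9$. In the second case, split the sample into $B$ groups of size at most $n/B+1$. Each group has squared Hellinger distance at most $0.002$, so it can be coupled to agree with probability at least $0.9$. Lemma~\ref{lem:coupling} gives~\eqref{eq:twopoint}.

\begin{proposition}\label{prop:lower}
There are universal $c,C>0$ with the following property. Let $n\ge CB$, let $([a,b],d)$ be admissible, and let $T\subseteq[a,b]$. If
\[
\alpha<c\,E_d(f;T)\min\{1,2^d\tau(b)\}-C\,\Gamma,
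\]
then no private estimator with $\lfloor cn\rfloor$ samples is $\alpha$-accurate. This holds even on the distributions in $\Delta_k$ that have one probability at least $1/2$ and all others in $T\cup\{0\}$.
\end{proposition}

\begin{proof}
Put $E=E_d(f;T)>0$, $\theta=\min\{1,2^d\tau(b)\}$, $\eta=10^{-6}$, $n_1=\eta n$ and $n_2=\eta n_1$.

\paragraph{Step 1: matching moments.}
The constraints $|f(u)-P(u)|\le Ew(u)/2$, for $u\in T$, have no solution $P$ of degree at most $d$. By compactness, finitely many of them already have none. Farkas' lemma gives a finitely supported signed measure $\nu$ on $T$ that annihilates these polynomials and satisfies
\[
\int w\,d|\nu|=1,\qquad\int f\,d\nu\ge E/2 .
\]
Let $g$ have polynomial growth, and let $\varsigma$ be the standard deviation of $g(\Poi(n_1b))$. We claim that
\begin{equation}\label{eq:moment}
\Big|\int\EE g(\Poi(n_1u))\,d\nu(u)\Big|\le\frac{4^{-d}\varsigma}{w(b)}.
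\end{equation}
Let $W(u)$ be the remainder of the integrand after its Taylor polynomial of degree $d$ at $b$. Admissibility gives $n_1(b-a)^2/b\le\eta d$. By~\eqref{eq:charlier} and Cauchy--Schwarz, on $[a,b]$,
\[
(b-a)|W'(u)|\le\varsigma\Big(\sum_{j>d}\frac{j^2(\eta d)^j}{j!}\Big)^{1/2}\le\varsigma\Big(\sum_{j>d}(4e\eta)^j\Big)^{1/2}\le4^{-d}\varsigma .
\]
Since $(u-a)/(b-a)\le u/b\le w(u)/w(b)$, integrating $W(u)-W(a)$ against $\nu$ proves~\eqref{eq:moment}.

\paragraph{Step 2: coupling one block of symbols.}
The nonnegative measures $\mu_\pm=\frac\eta B(|\nu|\pm\theta\nu)$ have equal mass. Choose an integer $K$ larger than this mass, and complete $\mu_\pm/K$ to probability measures by adding an atom at zero. Draw $U_1^\pm,\dots,U_K^\pm$ independently from them, and then draw $M_i^\pm\sim\Poi(n_1U_i^\pm)$. By Markov's inequality, for each sign,
\begin{equation}\label{eq:mass}
\sum_{i:\,U_i^\pm>0}w(U_i^\pm)\le\frac1{2B}
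\end{equation}
except with probability $4\eta$.

We couple the vectors $M^+$ and $M^-$ so that, except with probability $0.01$,
\begin{equation}\label{eq:close}
\|M^+-M^-\|_1\le r/B .
\end{equation}
Let $Q_\pm$ be the law of $M_1^\pm$ and $\pi_j(u)=\Pr(\Poi(n_1u)=j)$. There are two cases, according to which term of $\tau(b)$ is larger.

Suppose $\theta\le2^{d+1}\sqrt{Bw(b)}$. We have $Q_+(j)+Q_-(j)\ge\frac{2\eta}{BK}|\int\pi_j\,d\nu|$. Applying~\eqref{eq:moment} to a function with values $\pm1$ gives
\[
Kh(Q_+,Q_-)^2\le K\sum_j\frac{(Q_+(j)-Q_-(j))^2}{Q_+(j)+Q_-(j)}\le\frac{2\eta\theta^2}B\sum_j\Big|\int\pi_j\,d\nu\Big|\le8\eta .
\]
So the two vectors can be made equal except with probability $\sqrt{8\eta}$.

Otherwise $\theta\le2^{d+1}rw(b)/\sqrt{nb}$. A $1$-Lipschitz function has $\varsigma\le\sqrt{n_1b}$. By~\eqref{eq:moment} and Kantorovich duality, the coordinates can be coupled so that
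\[
\EE\|M^+-M^-\|_1\le\frac{2\eta\theta}B\cdot\frac{4^{-d}\sqrt{n_1b}}{w(b)}\le\frac{4\eta r}B .
\]
Markov's inequality gives~\eqref{eq:close}. In both cases we complete the coupling by drawing $U^\pm$ from its conditional law given $M^\pm$.

\paragraph{Step 3: separating the values.}
For $M\sim\Poi(n_1u)$, the bounds~\eqref{eq:phi} and~\eqref{eq:sqrt} give
\begin{equation}\label{eq:plugin}
\EE\big(\phi(M/n_1)-\phi(u)\big)^2\lesssim\Gamma^2\min\Big\{\frac{w(u)}B,\frac{nu}{r^2}\Big\}.
\end{equation}
For the first term we used $w(\max\{u,v\})(\sqrt u-\sqrt v)^2\le(u-v)^2+(\sqrt u-\sqrt v)^2/k$. Define
\[
V^\pm=\sum_i\big(\phi(U_i^\pm)-\phi(M_i^\pm/n_1)\big).
\]
Terms with $U_i^\pm=0$ vanish. So $V^\pm$ has variance $O(\frac{\Gamma^2}B\int w\,d\mu_\pm)=O(\Gamma^2/B^2)$.

By~\eqref{eq:plugin}, the function $g(j)=\phi(j/n_1)$ has $\varsigma\lesssim\Gamma w(b)/\tau(b)$. Hence $\theta$ times the integral in~\eqref{eq:moment} is $O(\Gamma)$. Also $\int\phi\,d\nu\ge E/2-O(\Gamma)$ by~\eqref{eq:resid}. Therefore $\EE V^+-\EE V^-\ge(\eta\theta E-O(\Gamma))/B$.

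On the event~\eqref{eq:close}, the sums $\sum_i\phi(M_i^\pm/n_1)$ differ by $O(\Gamma/B)$, by~\eqref{eq:phi}. Put $v^\pm=\sum_iU_i^\pm$ and $\hat v^\pm=\sum_iM_i^\pm/n_1$. By Chebyshev's inequality and~\eqref{eq:sqrt}, outside a further event of probability $0.01$,
\begin{equation}\label{eq:gap}
\sum_i\phi(U_i^+)-\sum_i\phi(U_i^-)\ge\frac{\eta\theta E-O(\Gamma)}B,\qquad
\big(\sqrt{v^\pm}-\sqrt{\hat v^\pm}\big)^2\lesssim\frac1n .
\end{equation}

\paragraph{Step 4: the remaining mass.}
The block will have total mass $1/B$, with an extra symbol $0$ carrying $1/B-v^\pm$. We must generate its count without destroying the coupling. Omit the sign for now.

Keep each point counted by $M$ independently with probability $\eta$, and let $M'$ be the number discarded. Given $U$, the kept counts are independent $\Poi(n_2U_i)$ variables, independent of $M'\sim\Poi((n_1-n_2)v)$. Give symbol $0$ a Poisson count with mean
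\[
\lambda'=n_2\Big(\frac1B-\frac{M'}{n_1-n_2}\Big)_+ .
\]
The correct mean is $\lambda=n_2(1/B-v)$. Given any $U$ satisfying~\eqref{eq:mass}, convexity bounds the Kullback--Leibler divergence of this count from $\Poi(\lambda)$ by $\EE(\lambda'-\lambda)^2/\lambda\le2\eta$. By Pinsker's inequality we can alter the count, with probability at most $\sqrt\eta$, so that given $U$ it is exactly $\Poi(\lambda)$ and independent of the kept counts.

For the two signs, use the same coins on common points, and couple the two counts of symbol $0$ monotonically. Before the alteration, the expected $\ell_1$ distance between the new count vectors, given $M^\pm$, is at most $2\eta\|M^+-M^-\|_1$. So under~\eqref{eq:close} it exceeds $r/(100B)$ with probability at most $200\eta$. Under~\eqref{eq:mass}, the total count for each sign is $\Poi(n_2/B)$. Since $n\ge CB$, it is at least $n_2/(2B)$ except with probability $0.01$.

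Call the block \emph{good} if \eqref{eq:mass}, \eqref{eq:close} and \eqref{eq:gap} hold, the new count vectors are within $r/(100B)$, and both total counts are at least $n_2/(2B)$. Adding the failure probabilities shows that a block is good with probability at least $0.9$.

\paragraph{Step 5: assembling the blocks.}
Take $B$ independent blocks on disjoint symbols, and merge their symbols $0$. If~\eqref{eq:mass} holds in every block for a given sign, we obtain a distribution $p^\pm$ of the required form with at most $k/2+1\le k$ atoms. Its counts are independent $\Poi(n_2p_x^\pm)$ variables. Attach independent uniform keys to the points, sharing the keys of points common to both signs. Let $X^\pm$ consist of the $\lfloor n_2/2\rfloor$ points with the smallest keys.

If there are too few points, draw $X^\pm$ afresh from $p^\pm$. If~\eqref{eq:mass} fails in some block, let $p^\pm$ be a point mass and draw $X^\pm$ from it. Then $X^\pm$ is an independent sample from $p^\pm$, given $p^\pm$.

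We may assume that the estimator depends only on the multiset of counts. Indeed, randomly permuting the sample positions and the first $\min\{k,BK+1\}$ symbols preserves accuracy and privacy. Sorting two count vectors does not increase their $\ell_1$ distance, so the names of symbols and the order of samples play no role.

With probability at least $0.9^B$, all blocks are good. Then $X^+$ and $X^-$ differ, up to order, in at most $r/100$ positions. Let $v^\pm$ and $\hat v^\pm$ now denote the sums over all blocks. We have $|\hat v^+-\hat v^-|\le r/n_1$. By~\eqref{eq:gap} and the triangle inequality in $\ell_2$, we also have $(\sqrt{v^\pm}-\sqrt{\hat v^\pm})^2\lesssim B/n$. Three uses of~\eqref{eq:psi} give $|\psi(1-v^+)-\psi(1-v^-)|\lesssim\Gamma$, while $\phi(1-v^+)=\phi(1-v^-)$. By~\eqref{eq:resid} and~\eqref{eq:gap},
\[
F(p^+)-F(p^-)\ge\eta\theta E-O(\Gamma).
\]
Lemma~\ref{lem:coupling} completes the proof.
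\end{proof}

\subsubsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:price}}

Suppose first that $n=O(s)$, so that $\min\{n/r,\sqrt{n/B}\}=O(1)$. By~\eqref{eq:chain}, a constant estimator has error $O(\Gamma)$. By~\eqref{eq:resid} and~\eqref{eq:phi}, $|f|\lesssim\Gamma w$ on $[0,1/2]$, and so $\oP(n)\lesssim\Gamma$. Theorem~\ref{thm:main} then follows from~\eqref{eq:twopoint}. For larger $n$, its first inequality follows from Proposition~\ref{prop:upper}(a) and Lemma~\ref{lem:noise}, after rescaling $f$. Its second inequality follows from Proposition~\ref{prop:lower} and~\eqref{eq:twopoint}.

The right inequality of Theorem~\ref{thm:price} follows from $R^0\le R$ and~\eqref{eq:twopoint}. For the left one, let $n_0=Cn$. Theorem~\ref{thm:main} with $r=0$, together with the monotonicity of $\oT$, gives
\[
\oH(n_0)+\oP^0(n_0)+\oT(n_0)\lesssim R^0(n)+\oT(n).
\]
Apply Proposition~\ref{prop:upper}(b) and Lemma~\ref{lem:noise} at $n_0$, or use a constant estimator if $n_0<A_0s$.

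For $b\ge1/n_0$ we have $w(b)/(n_0b)\le2/\kappa$. If $r^2\le B\kappa$, the second term of $\tau(b)$ is therefore at most $\sqrt2$ times the first. So $\oP(n_0)\lesssim\oP^0(n_0)$, and case (a) applies instead. We prove that the logarithmic factor is sharp in Section~\ref{sec:entropy}. \qed

\subsection{Estimating the Four Properties}\label{sec:examples}

We now prove Theorem~\ref{thm:examples}. Throughout, $K\ge1000$ is a large universal constant, $\alpha_0$ is small in terms of $K$, and $\ell=\log(1/\alpha)$. In each problem, $L$ denotes the logarithm in the denominator of the first term of the claimed bound. The lower bounds use the degree $d=\lceil4L\rceil$, for which $2^d\ge e^{2L}$ and $2^d/\sqrt d\ge e^L$.

We remove the weight $w$ by dividing by $u$. This is the dual form of a change of measure used in~\cite{WY16,WY19}. If $|f-P|\le Ew$ on a set containing $0$, then $Q(u)=(P(u)-P(0))/u$ satisfies
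\begin{equation}\label{eq:divide}
\Big|\frac{f(u)}u-Q(u)\Big|\le E\Big(1+\frac2{ku}\Big)
\end{equation}
at the other points of that set. We also use the Fej\'er kernel $\mathcal F(x)=\sum_{|j|<d}(1-|j|/d)e^{ijx}$, which is nonnegative and has mean one.

\subsubsection{Support Coverage}\label{sec:coverage}

For this problem and the next, the estimators of~\cite{AKSZ} and its journal version already give the upper bounds. We only need to track $B$ and $r$.

\paragraph{Upper Bound.}
For $n\ge m$, average the number of distinct symbols over $\lfloor n/m\rfloor$ disjoint groups of $m$ samples, and divide by $m$. This is unbiased for $S_m/m$ and has sensitivity at most $2/n$. By McDiarmid's inequality and Lemma~\ref{lem:noise}, $O(m+B/\alpha^2+r/\alpha)$ samples suffice. This proves the bound if $L\le100\ell$.

Otherwise $s/m\le2e^{-L}$. For $n<m/2$, the smoothed Good--Toulmin estimator~\cite{OSW} with parameter $\lambda$ has sensitivity $O(e^{\lambda m/n})$ and bias $O(e^{\lambda m/n}+me^{-\lambda})$; see~\cite{ADOS,AKSZ}. Take $\lambda=2\ell$ and $n=\lceil16m\ell/L\rceil$. The same two tools bound the normalized error by
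\[
O\big(\alpha^2+e^{L/8}(\sqrt{Bm}+s)/m\big)=O(\alpha^2+e^{-3L/8})=O(\alpha^2).
\]

\paragraph{Lower Bound.}
Let $f(u)=(1-(1-u)^m)/m$ and $k=\infty$. Put mass $1-t$ on one symbol and spread $t\in[1/4,1/2]$ evenly over many others. As their number grows, $F$ tends to $f(1-t)+t$, whose derivative is at least $1/2$. Two members of this family are within $O(|t-t'|)$ in both distances. Hence
\begin{equation}\label{eq:param}
\oH(n)\gtrsim\min\{1,\sqrt{B/n}\},\qquad\oT(n)\gtrsim\min\{1,r/n\},
\end{equation}
which gives the last two terms.

For the first term let $n=m\ell/(KL)$. We may assume $n\ge s/\alpha$, since otherwise the other terms dominate. Let $b=d/n$ and $a=\ell/m$. Since $e^L\le2KLn$ and $L\ge\ell$ is large, $([0,b],d)$ is admissible. Also $\tau(b)\ge s/n\ge e^{-2L}$, so $2^d\tau(b)\ge1$.

Put $x=\sqrt{a/b}=\ell/\sqrt{KLd}$. By Chebyshev's formula (see~\cite{WY19}), the best uniform approximation of $a/u$ on $[a,b]$ by polynomials of degree less than $d$ has error
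\begin{equation}\label{eq:cheb}
\frac{(1+x)^2}2\Big(\frac{1-x}{1+x}\Big)^d\ge\frac12e^{-3dx}\ge\frac12\alpha^{1/4}.
\end{equation}
On $[a,b]$, the function $\ell f(u)/u$ is within $\alpha$ of $a/u$. By~\eqref{eq:divide}, $\oP(n)\ge(\alpha^{1/4}/2-\alpha)/\ell\ge\sqrt\alpha$. Theorem~\ref{thm:main} gives $n^*\gtrsim n$.

\subsubsection{Support Size}

\paragraph{Upper Bound.}
Suppose $L\ge8\ell$. For $m=\lceil k\log(2/\alpha)\rceil$ we have $|S-S_m|\le ke^{-m/k}\le\alpha k/2$. Estimating $S_m$ within $\alpha k/2$ takes $O(k\ell^2/L+s\ell^2/\alpha^2)$ samples. The first term dominates, because $s/\alpha^2\le2ke^{-3L/4}$.

If $L<8\ell$, use $\sum_x\min\{1,2kN_x/n\}$, which has sensitivity at most $2k/n$. Let $j=\lceil\alpha k/2\rceil$. If its error exceeds $\alpha k/2$, then some $j$ symbols of the support have total count below $jn/(2k)$. By Chernoff's bound this has probability at most $(2e/\alpha)^je^{-jn/(8k)}$. With Lemma~\ref{lem:noise}, $O(k\ell+s/\alpha)$ samples suffice.

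\paragraph{Lower Bound.}
The uniform distributions on $k$ and on $k-\lceil3\alpha k\rceil$ symbols are within total variation distance $4\alpha$. Coupled samples agree with probability at least $(1-4\alpha)^n$, and their expected Hamming distance is at most $4\alpha n$. Lemma~\ref{lem:coupling} gives both $n^*\gtrsim B/\alpha$ and $n^*\gtrsim r/\alpha$.

Now let $n=k\ell^2/(KL)$, and assume $n\ge s/\alpha$ as before. Take $f(u)=\min\{u,1/k\}$, for which $F=S/k$ on $\Delta_{\ge1/k}$. Since $f$ is $1$-Lipschitz, $\Gamma\lesssim\sqrt{B/n}+r/n\lesssim\sqrt\alpha$. Let $a=1/k$, $b=d/n$ and $T=\{0\}\cup[a,b]$. The inequalities $e^L\le2KLn$ and $\tau(b)\ge s/n\ge e^{-2L}$ still hold, and again $\sqrt{a/b}=\ell/\sqrt{KLd}$. By~\eqref{eq:divide} and~\eqref{eq:cheb}, $E_d(f;T)\ge\alpha^{1/4}/6$. The distributions in Proposition~\ref{prop:lower} lie in $\Delta_{\ge1/k}$, and $c\alpha^{1/4}/6-O(\sqrt\alpha)>\alpha$. Hence $n^*\gtrsim n$.

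\subsubsection{Entropy}\label{sec:entropy}

For $n\ge2s$ we have
\begin{equation}\label{eq:entmod}
\oH(n)\asymp\sqrt{B/n}\,\log k,\qquad\oT(n)\asymp\frac rn\log\frac{kn}r .
\end{equation}
Indeed, the gradient of $H$ as a function of $\sqrt p$ has squared norm $4\sum_xp_x(1+\log p_x)^2\lesssim\log^2k$, which bounds $\oH$. Fannes' inequality bounds $\oT$. For the lower bounds, put mass $1-t$ on one symbol and spread $t$ evenly over the rest. The entropy is at least $t\log((k-1)/t)$, and its derivative is at least $\log(k-1)$ on $[1/4,1/2]$. The moduli~\eqref{eq:entmod} account for the last two terms of the theorem, so it remains to treat $\oP$.

\paragraph{Upper Bound.}
Let $n\ge k/L$ and let $([a,b],d)$ be any admissible pair. If $a\le b/2$, then $b\le4d/n$, and $u\log u$ can be approximated on $[0,b]$ with degree $d$ and error $O(b/d^2)$; see~\cite{WY16}. If $a>b/2$, the Taylor polynomial at $b$ has error at most
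\[
b\sum_{j>d}\frac{(1-a/b)^j}{j(j-1)}\lesssim\frac{(b-a)^2}{bd^2}.
\]
In both cases $E_d\lesssim1/(nd\,w(a))$ and $w(b)/w(a)\lesssim dL$. If $s\le k$, then $\tau(b)/w(b)\le\sqrt{Bk}+r\lesssim ke^{-L/2}$. Therefore
\[
\oP(n)\lesssim\frac kn\sup_{d\ge1}\min\Big\{\frac1d,\ L2^de^{-L/2}\Big\}\lesssim\frac k{nL},
\]
as one sees by separating $d<L/4$ from $d\ge L/4$. If $s>k$, then $L\asymp1$ and $E_d\lesssim k/n$ suffices.

\paragraph{Lower Bound.}
Let $n=k/(K\alpha L)$, $d=\lceil4L\rceil$ and $b=d/n$. The pair $([0,b],d)$ is admissible because $L^2\lesssim k$. Also $\tau(b)\ge\min\{1,s/k\}/\sqrt d$, so $2^d\tau(b)\ge1$.

With $\rho=(d-1)/(d+1)$, parametrize $[b/d^2,b]$ by $u=b(1+\rho^2-2\rho\cos x)/(1+\rho)^2$. Then $\log u$ is a constant minus $2\sum_{j\ge1}\rho^j\cos(jx)/j$. Pair it with $\cos(2dx)\mathcal F(x)$, whose frequencies lie strictly between $d$ and $3d$ and whose mean absolute value is at most one. This shows that $\log u$ is at uniform distance at least $\rho^{3d}/3\gtrsim1$ from polynomials of degree $d$. By~\eqref{eq:divide}, $\oP(n)\gtrsim1/(1+2nd/k)\gtrsim K\alpha$. Theorem~\ref{thm:main} gives $n^*\gtrsim n$.

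\paragraph{Sharpness of Theorem~\ref{thm:price}.}
Take $\beta=1/3$, $\delta=0$, $\eps=(\log^2k)/k$ and $n=K'k/\log k$, where $K'$ is an arbitrarily large constant. For large $k$, the entropy bound with $r=0$ and~\eqref{eq:entmod} give $R^0(n)+\oT(n)\lesssim1/K'$. But private accuracy $\alpha_0$ requires order $k/\log\log k$ samples, which is of order $n\log\kappa/\log\log\kappa$.

\subsubsection{Distance to Uniformity}

Here $U(p)=1-\sum_xf(p_x)$ with $f(u)=\min\{u,1/k\}$. Since $f$ is Lipschitz, $\Gamma\lesssim\sqrt{B/n}+r/n$. Mixtures of a point mass and the uniform distribution give~\eqref{eq:param}. Again only $\oP$ remains.

\paragraph{Upper Bound.}
Let $n\ge k/(\alpha^2L)$. Only admissible intervals that contain $1/k$ matter, and for these $1/k\le b\le\max\{2/k,4d/n\}\lesssim dL/k$. By the theorem of Telyakovskii and Gopengauz (see~\cite{DeL}), a $1$-Lipschitz function on $[a,b]$ has an approximation of degree $d$ with pointwise error $O(\sqrt{(u-a)(b-u)}/d)$. We have $(u-a)(b-u)\le ud/n$ and $w(u)\ge2\sqrt{u/k}$, so $E_d\lesssim\sqrt{k/(nd)}$. If $B+\alpha r\le k$, then $\tau(b)\lesssim L\sqrt d\,e^{-L/2}$, and
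\[
\oP(n)\lesssim\sqrt{\frac kn}\,\sup_{d\ge1}\min\{d^{-1/2},L2^de^{-L/2}\}\lesssim\sqrt{\frac k{nL}}.
\]
Otherwise $L\asymp1$ and the same bound is immediate.

\paragraph{Lower Bound.}
Let $n=k/(K\alpha^2L)$ and $d=\lceil4L\rceil$. For every $b$ we have $\tau(b)\ge\sqrt{B/k}+r/\sqrt{kn}\ge e^{-L}$. So it suffices to find an admissible interval with $E_d\gtrsim\sqrt{k/(nd)}\asymp\sqrt K\alpha$.

If $d/n\le2/k$, take the interval centered at $1/k$ with half-width $z=\frac14\sqrt{d/(kn)}$. It is admissible, and $w\le3/k$ on it. By Bernstein's theorem, $|x|$ has approximation error of order $1/d$ on $[-1,1]$. So $E_d\gtrsim kz/d$, as required.

Otherwise take $[0,b]$ with $b=d/n$, which is admissible because $L^2\lesssim k$. Substitute $u=b\sin^2(x/2)$, and let $x_0\in(0,\pi/2)$ correspond to $u=1/k$. Then $dx_0\asymp\sqrt{nd/k}$ is large. As a periodic function of $x$, $kf$ has second derivative $-\cot(x_0/2)(\delta_{x_0}+\delta_{-x_0})$ plus a function bounded by $O(x_0^{-2})$.

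The kernel $\Lambda(y)=\cos(3dy)(\mathcal F(y)/d)^2$ has only frequencies above $d$. It satisfies $\Lambda(0)=1$ and $|\Lambda(y)|+d^{-2}|\Lambda''(y)|\lesssim(1+d|y|)^{-4}$ for $|y|\le\pi$. At $x=x_0+y$ we have $kw\lesssim(1+d|y|)^2$. If $|f-P|\le Ew$ and $\deg P\le d$, two integrations by parts give
\[
Ed\gtrsim\Big|\int_{-\pi}^{\pi}k(f-P)\,\Lambda''(x-x_0)\,dx\Big|
\ge\cot(x_0/2)\big(1-O((dx_0)^{-4})\big)-O\Big(\frac1{dx_0^2}\Big)\gtrsim\frac1{x_0}.
\]
Thus $E_d\gtrsim1/(dx_0)$, which completes the proof of Theorem~\ref{thm:examples}. \qed

\begin{thebibliography}{GDGK20}
\small
\bibitem[ADOS17]{ADOS} J.~Acharya, H.~Das, A.~Orlitsky and A.~T. Suresh. A unified maximum likelihood approach for estimating symmetric properties of discrete distributions. ICML, 2017.
\bibitem[AKSZ18]{AKSZ} J.~Acharya, G.~Kamath, Z.~Sun and H.~Zhang. INSPECTRE: Privately estimating the unseen. arXiv:1803.00008, 2018. Journal version: \emph{J. Privacy and Confidentiality} 10(2), 2020.
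\bibitem[ASZ18]{ASZ} J.~Acharya, Z.~Sun and H.~Zhang. Differentially private testing of identity and closeness of discrete distributions. NeurIPS, 2018.
\bibitem[CL11]{CL} T.~T. Cai and M.~G. Low. Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. \emph{Ann. Statist.} 39, 2011.
\bibitem[DL91]{DL} D.~L. Donoho and R.~C. Liu. Geometrizing rates of convergence, II. \emph{Ann. Statist.} 19, 1991.
\bibitem[DL93]{DeL} R.~A. DeVore and G.~G. Lorentz. \emph{Constructive Approximation}. Springer, 1993.
\bibitem[DMNS06]{DMNS} C.~Dwork, F.~McSherry, K.~Nissim and A.~Smith. Calibrating noise to sensitivity in private data analysis. TCC, 2006.
\bibitem[FS18]{FS} K.~Fukuchi and J.~Sakuma. Minimax optimal additive functional estimation with discrete distribution. arXiv:1812.00001, 2018.
\bibitem[GDGK20]{GDGK} Q.~Geng, W.~Ding, R.~Guo and S.~Kumar. Tight analysis of privacy and utility tradeoff in approximate differential privacy. AISTATS, 2020.
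\bibitem[GKKM22]{GKKM} B.~Ghazi, P.~Kamath, R.~Kumar and P.~Manurangsi. Anonymized histograms in intermediate privacy models. NeurIPS, 2022.
\bibitem[HO19]{HO} Y.~Hao and A.~Orlitsky. Unified sample-optimal property estimation in near-linear time. NeurIPS, 2019. arXiv:1911.03105.
\bibitem[Iss26]{Iss} Y.~Issartel. Functional estimation under local differential privacy: General lower bounds and applications to entropy and power sums. arXiv:2611.25063, 2026.
\bibitem[JHW18]{JHW} J.~Jiao, Y.~Han and T.~Weissman. Minimax estimation of the $L_1$ distance. \emph{IEEE Trans. Inform. Theory} 64, 2018.
\bibitem[JP83]{JP} K.~Joag-Dev and F.~Proschan. Negative association of random variables with applications. \emph{Ann. Statist.} 11, 1983.
\bibitem[JVHW15]{JVHW} J.~Jiao, K.~Venkat, Y.~Han and T.~Weissman. Minimax estimation of functionals of discrete distributions. \emph{IEEE Trans. Inform. Theory} 61, 2015.
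\bibitem[LNS99]{LNS} O.~Lepski, A.~Nemirovski and V.~Spokoiny. On estimation of the $L_r$ norm of a regression function. \emph{Probab. Theory Related Fields} 113, 1999.
\bibitem[OSW16]{OSW} A.~Orlitsky, A.~T. Suresh and Y.~Wu. Optimal prediction of the number of unseen species. \emph{PNAS} 113, 2016.
\bibitem[PW19]{PW} Y.~Polyanskiy and Y.~Wu. Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616, 2019.
\bibitem[Sur19]{Sur} A.~T. Suresh. Differentially private anonymized histograms. NeurIPS, 2019.
\bibitem[VV11]{VV} G.~Valiant and P.~Valiant. The power of linear estimators. FOCS, 2011.
\bibitem[WY16]{WY16} Y.~Wu and P.~Yang. Minimax rates of entropy estimation on large alphabets via best polynomial approximation. \emph{IEEE Trans. Inform. Theory} 62, 2016.
\bibitem[WY19]{WY19} Y.~Wu and P.~Yang. Chebyshev polynomials, moment matching, and optimal estimation of the unseen. \emph{Ann. Statist.} 47, 2019.
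\end{thebibliography}

\end{document}
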